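\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}
\title{A $(4/5-\eps)$-Approximation Algorithm for the\\ Maximum Directed $3$-Cycle Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Approximation algorithms for the Maximum Traveling Salesman Problem usually start from a heavy cycle cover, and they lose most on its shortest cycles. This paper is about avoiding those cycles in directed graphs. In the Maximum Directed $3$-Cycle Cover Problem (Max-3-DCC) we are given a complete loopless digraph $G$ on $n\ge 3$ vertices with nonnegative weights on the arcs. We look for a heaviest family of vertex-disjoint cycles that covers all vertices and has no cycle of length $2$.

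The problem is APX-hard even for weights zero and one \cite{BM2}. In 2002 Bl\"aser and Manthey \cite{BM1} gave a $(\frac35-\eps)$-approximation. Kaplan, Lewenstein, Shafrir and Sviridenko \cite{KLSS} reached $\frac23$ by rounding a linear program. In 2005 Bl\"aser, Ram and Sviridenko \cite{BRS} improved the ratio to $\frac34$. To our knowledge, no better ratio has been obtained since.

\medskip\noindent{\bf Related work}
Paluch, Mucha and M\k{a}dry \cite{PMM} based their $\frac79$-approximation for symmetric Max TSP on a \emph{good cycle cover}, one that avoids the bad short cycles of a maximum cover. They bound its weight by a matching with gadgets, which need not itself be a cycle cover. Gadgets of this kind also underlie the $\frac45$-approximation for symmetric Max TSP \cite{DMPR}, a simple $\frac23$-approximation for asymmetric Max TSP \cite{PEZ}, and the ratio $\frac7{10}$ announced in \cite{Pal}.

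In undirected graphs the shortest cycles are triangles, and they can be avoided at no cost. Bosch-Calvo, Grandoni, Kobayashi and Noguchi \cite{BGKN} gave an approximation scheme for weighted triangle-free $2$-matching by local search, and M\"omke \cite{Mom} gave an exact algorithm. Max-3-DCC is the directed counterpart of that problem.

\medskip\noindent{\bf Our results}
We improve the ratio $\frac34$ of \cite{BRS}.

\begin{theorem}\label{main}
For every fixed $\eps>0$, Max-3-DCC has a deterministic polynomial-time $(\frac45-\eps)$-approximation algorithm.
\end{theorem}

This falls short of a better ratio for Max TSP itself, in either version. The theorem removes cycles of length $2$ and says nothing about longer ones. Its only direct consequence for tours is the restricted Corollary~\ref{tour}.

Call a set of arcs {\bf good} if it contains no $2$-cycle and every vertex has at most one arc of the set entering it and at most one leaving it. Write $\bar e$ for the reverse of an arc $e$. Throughout, $L\ge2$ is an integer that controls the accuracy, and $k=L(L+1)(2L)^L$.

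The first ingredient is an upper bound supplied by any locally optimal good set. Local optimality is defined in Section~\ref{upper}.

\begin{theorem}\label{bound}
Let $g$ be a nonnegative weight function and let $F$ be a good set that is $(k,\eta)$-optimal for $g$. Let $T$ be any good set, and put
\[
F_0=\{e\in F: e\notin T,\ \bar e\notin T\},\qquad T_r=\{t\in T:\bar t\in F\},\qquad m(e)=\min\{g(e),g(\bar e)\}.
\]
Then
\[
4g(T)\ \le\ 4g(F)+g(F_0)+\sum_{t\in T_r}\bigl(g(t)+m(t)\bigr)+\frac8L\bigl(g(T)+g(F)\bigr)+4n\eta .
\]
\end{theorem}

For the input weights this bound gives only a ratio close to $\frac35$. It is weak when $F$ contains many arcs of $T$ reversed, and strong when $F$ and $T$ share many arcs. The second ingredient trades these two situations against each other. We run the local search repeatedly, with weights distorted according to a fractional guess of $T$, and correct the guess after each run.

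\begin{theorem}\label{extract}
For fixed $L$ we can find in polynomial time a good set whose weight is at least $\frac45-\frac6L$ times the maximum weight of a good set. All its arcs have positive weight.
\end{theorem}

Theorem~\ref{bound} is proved in Sections~\ref{upper} and~\ref{elim}, and Theorems~\ref{extract} and~\ref{main} in Section~\ref{heavy}. The running time is $n^{2^{O(\eps^{-1}\log(1/\eps))}}$ times a polynomial in the input size, so the algorithm is not a practical one.

Unlike \cite{KLSS,BRS,PMM}, we neither build a regular multigraph nor color one. Several of the tools we use instead are known.
\begin{itemize}
\item Cutting alternating paths into short pieces is standard; see \cite{BGKN}.
\item Large tree-shaped improvements are familiar from independent sets and set packing \cite{BF,Cyg}. We cut trees by Baker's shifting technique \cite{Bak}.
\item Searching under an auxiliary objective is non-oblivious local search \cite{KMSV,Ber}.
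\item The guess is corrected by online gradient steps \cite{Zin}, in the spirit of round-or-cut algorithms \cite{CFLP}. A round-or-cut scheme driven by a local solver also appears in \cite{SP}.
\end{itemize}
What we believe to be new is the exchange argument of Section~\ref{elim} and the distortion of weights in Section~\ref{heavy}.

\section{Upper bound}\label{upper}

Let $G=(V,A)$. For a weight function $g$ and $X\subseteq A$ we write $g(X)=\sum_{e\in X}g(e)$.

Fix a good set $F$. An arc $e\in F$ {\bf blocks} an arc $t\notin F$ if $e$ and $t$ have the same tail, or have the same head, or $e=\bar t$. For a good set $X$ disjoint from $F$, let $B(X)$ be the set of arcs of $F$ that block some arc of $X$. Then $(F\setminus B(X))\cup X$ is good. We say that $F$ is {\bf $(k,\eta)$-optimal} for $g$ if
\[
g(X)\le g(B(X))+\eta
\]
for every good set $X$ with $X\cap F=\emptyset$ and $|X|\le k$.

Such a set is found by local search. Start with $F=\emptyset$. While some $X$ violates the inequality, replace $F$ by $(F\setminus B(X))\cup X$. If $X$ violates it, then so does the set of arcs of $X$ with positive weight. Hence we only ever insert arcs with $g>0$. Each step gains more than $\eta$ and is found among $n^{O(k)}$ candidates.

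In this section and in Section~\ref{elim}, $g$, $F$ and $T$ are as in Theorem~\ref{bound}. The random choices made there belong to the analysis only. Since $T$ is good, every arc that blocks an arc of $T\setminus F$ lies in $F\setminus T$. An arc $e=(u,v)\in F\setminus T$ blocks at most three arcs of $T$: the one leaving $u$, the one entering $v$, and $\bar e$.

\begin{fact}\label{parts}
Let a set $T'\subseteq T\setminus F$ be partitioned into {\bf parts} of at most $k$ arcs. For $e\in F\setminus T$ let $\mu(e)$ be the number of parts in which $e$ blocks some arc. Then
\[
g(T')\le\sum_{e\in F\setminus T}\mu(e)g(e)+n\eta .
\]
\end{fact}

Indeed, there are at most $n$ nonempty parts, and we add up the optimality conditions for all of them. To keep the parts small we use the following fact, proved in the Appendix.

\begin{fact}\label{cut}
Given items arranged along a path or a cycle, there is a random subset that contains each item with probability at most $2/L$ and whose removal leaves only runs of at most $L$ consecutive items.
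\end{fact}

\subsection{Two ways of approaching $T$}

The first way is to insert subpaths of $T$. This pays twice for the arcs of $F_0$, but handles reversed arcs almost for free. Put
\[
\rho=\frac2L\bigl(g(T)+g(F)\bigr)+n\eta .
\]

\begin{lemma}\label{first}
$g(T)\le g(F)+g(F_0)+\rho$.
\end{lemma}

\begin{proof}
Apply Fact~\ref{cut} to the arcs of each path and cycle of $T$, and let $Z$ be the set of removed arcs. The parts are the connected components of $T\setminus Z$, each taken without its arcs from $F$. A part has at most $L\le k$ arcs.

An arc of $F_0$ blocks at most two arcs of $T$, so it has $\mu\le2$. Any other arc $e=(u,v)$ of $F\setminus T$ has $\bar e\in T$. The arc of $T$ entering $v$, the arc $\bar e$ and the arc of $T$ leaving $u$ are consecutive on $T$, as far as they exist. Therefore $\mu(e)\le1$ if $\bar e\notin Z$, and $\mu(e)\le 2$ otherwise. Taking expectations in Fact~\ref{parts}, we obtain
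\[
g(T\setminus F)-\tfrac2L g(T)\le g(F\setminus T)+g(F_0)+\tfrac2L g(F)+n\eta .
\]
It remains to add $g(F\cap T)$ to both sides.
\end{proof}

The second way is to follow alternating paths. This handles $F_0$ for free, but pays for the $2$-cycles that would arise.

\begin{lemma}\label{second}
$g(T)\le g(F)+\frac13\sum_{t\in T_r}\bigl(g(t)+m(t)\bigr)+\rho$.
\end{lemma}

The proof is given in Section~\ref{elim}. Adding Lemma~\ref{first} to three times Lemma~\ref{second} proves Theorem~\ref{bound}.

\section{Extracting a heavy cycle cover}\label{heavy}

Let $w$ be the input weights, and write $w_e$, $g_e$, $m_e$ for $w(e)$, $g(e)$, $m(e)$. We may assume that $w$ is not identically zero, and scale it so that $\max_e w_e=1$. Let $T$ be a good set of maximum $w$-weight, identified with its incidence vector. A single arc is a good set, so $w(T)\ge1$.

A {\bf guess} is a point of
\[
Q=\{x\in\mathbb R^A:\ x_e\ge0,\ \ x_e+x_{\bar e}\le1\ \text{ for all } e\}.
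\]
The unknown vector $T$ lies in $Q$. Each guess determines distorted weights.

\begin{lemma}\label{weights}
For every rational $x\in Q$ we can compute in polynomial time weights $g$ with $0\le g_e\le\frac54w_e$ such that, for every arc $e$,
\begin{equation}\label{eqg}
(5-x_e-x_{\bar e})\,g_e+x_{\bar e}\,(g_{\bar e}+m_e)\ \ge\ 5w_e ,
\end{equation}
with equality whenever $g_e>0$. Here $m_e=\min\{g_e,g_{\bar e}\}$.
\end{lemma}

The proof is given in the Appendix. The distortion never lowers the weight of the guess.

\begin{lemma}\label{square}
$g\cdot x\ge w\cdot x$.
\end{lemma}

\begin{proof}
Fix a pair $\{e,\bar e\}$ and put $a=x_e$, $b=x_{\bar e}$. Multiply (\ref{eqg}) for $e$ by $a$, multiply (\ref{eqg}) for $\bar e$ by $b$, and add:
\begin{align*}
5(aw_e+bw_{\bar e})&\le(5-a-b)(ag_e+bg_{\bar e})+ab\,(g_e+g_{\bar e}+2m_e)\\
&=5(ag_e+bg_{\bar e})-\bigl(a^2g_e+b^2g_{\bar e}-2ab\,m_e\bigr).
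\end{align*}
The last bracket is at least $m_e(a-b)^2\ge0$. Summing over all pairs gives the claim.
\end{proof}

Put $\eta=\frac1{nL}$. Let $F$ be a $(k,\eta)$-optimal set for $g$ all of whose arcs have $g_e>0$. From $g$ and $F$ we define the {\bf correction} $h\in\mathbb R^A$:
\[
h_e=4w_e-4g_e+
\begin{cases}
-g_e&\text{if } e\in F,\\
g_e+m_e-g_{\bar e}&\text{if } \bar e\in F,\\
0&\text{otherwise.}
\end{cases}
\]
Since $0\le w_e\le 1$ and $0\le g_e\le\frac54$, we have $|h_e|\le7$. The next lemma says that either $F$ is heavy, or $h$ points from $x$ towards $T$.

\begin{lemma}\label{round}
$5w(F)-4w(T)\ \ge\ h\cdot(x-T)-\frac{24}{L}\,w(T)$.
\end{lemma}

\begin{proof}
Consider the affine function
\[
R(z)=\sum_{e\in F}\Bigl[(5-z_e-z_{\bar e})\,g_e+z_{\bar e}\,(g_{\bar e}+m_e)\Bigr]-4\,g\cdot z .
\]
Its gradient is $h-4w$.

At $z=T$ the bracket equals $4g_e$ if $e\in T$, equals $5g_e$ if $e\in F_0$, and equals $4g_e+g_{\bar e}+m_e$ if $\bar e\in T$. So Theorem~\ref{bound} states that
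\[
R(T)\ge-\tfrac8L\bigl(g(T)+g(F)\bigr)-\tfrac4L .
\]
We have $g\le\frac54w$, $w(F)\le w(T)$ and $w(T)\ge1$. Hence $R(T)\ge-\frac{24}Lw(T)$.

At $z=x$ the bracket equals $5w_e$, because (\ref{eqg}) is tight on $F$. By Lemma~\ref{square},
\[
R(x)=5w(F)-4\,g\cdot x\le5w(F)-4\,w\cdot x .
\]
Consequently
\[
5w(F)-4\,w\cdot x\ \ge\ R(x)\ =\ R(T)+(h-4w)\cdot(x-T).
\]
Adding $4w\cdot(x-T)$ to both sides completes the proof.
\end{proof}

We can now state the algorithm. Let $N=49n^3L^2$, $q=49n^4L^2$ and $\theta=\frac1{49n^2L}$.

\begin{quote}
Put $x^1=0$.\\
{\bf for} $i=1,\dots,N$ {\bf do}
\begin{enumerate}
\item compute the weights $g^i$ of Lemma~\ref{weights} for the guess $x^i$;
\item find a $(k,\eta)$-optimal set $F^i$ for $g^i$ by local search, and its correction $h^i$;
\item project $x^i+\theta h^i$ onto $Q$, round every coordinate down to a multiple of $1/q$, and call the result $x^{i+1}$.
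\end{enumerate}
Return the set $F^i$ of largest $w$-weight.
\end{quote}

The projection is Euclidean. It splits into planar projections onto a triangle, one for each pair $\{e,\bar e\}$. Rounding down keeps the point in $Q$ and keeps all numbers of polynomial length. As $g^i(F)\le\frac54n$ for every good $F$, each local search makes $O(n^2L)$ steps. So the algorithm runs in polynomial time.

\begin{lemma}\label{regret}
$\frac1N\sum_{i=1}^N h^i\cdot(x^i-T)\ge-\frac2L$.
\end{lemma}

The proof, which is the usual one for gradient steps, is in the Appendix.

\medskip\noindent{\bf Proof of Theorem~\ref{extract}.}
Average Lemma~\ref{round} over the $N$ rounds, and use Lemma~\ref{regret} and $w(T)\ge1$. The returned set $F$ satisfies $5w(F)-4w(T)\ge-\frac{26}Lw(T)$, so $w(F)\ge(\frac45-\frac6L)\,w(T)$. Its arcs have $g^i_e>0$, and therefore $w_e>0$. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{main}.}
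Assume $\eps<\frac45$ and let $L=\lceil7/\eps\rceil$. If $n<L+2$, we try all cycle covers. Otherwise take $F$ from Theorem~\ref{extract}. It consists of cycles of length at least $3$ and of paths, where an isolated vertex counts as a path.

If there are no paths, we are done. If the paths have at least three vertices in total, we join them into one cycle. If they have one or two vertices, then the cycles have at least $n-2\ge L$ arcs. We delete the lightest of these arcs, losing at most $w(F)/L$, and then join the paths.

Every feasible cover is a good set. So our cover has at least $(1-\frac1L)(\frac45-\frac6L)\ge\frac45-\eps$ times the optimal weight. \hfill$\Box$

\medskip
A tour is also a good set. Deleting the lightest arc from each cycle of $F$ and joining the paths gives the following.

\begin{corollary}\label{tour}
Let $\ell\ge3$, and suppose that every cycle formed by arcs of positive weight has length $2$ or length at least $\ell$. On such instances asymmetric Max TSP can be approximated in polynomial time within $(\frac45-\eps)(1-\frac1\ell)$.
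\end{corollary}

\section{Eliminating $2$-cycles}\label{elim}

Here we prove Lemma~\ref{second}. Inserting an arc $t\in T_r$ requires the removal of $\bar t$, which may lie on a different alternating path. The two paths could be applied together, but doing so for all of $T_r$ may produce a huge expanding structure. We therefore give up some arcs of $T_r$. Each arc given up removes its own requirement and also cuts its alternating path. After enough cuts every piece depends on at most one other piece, and such a dependency graph is easy to break into small components.

\medskip\noindent{\bf Chains.}
Let $t\in T\setminus F$ have head $u$. If $F$ has an arc $(a,u)$ and $T$ has an arc leaving $a$, we call the latter arc the {\bf successor} of $t$. It belongs to $T\setminus F$ and differs from $t$. Every arc is the successor of at most one arc. So $T\setminus F$ splits into paths and cycles of the successor relation, which we call {\bf chains}. The following is immediate.

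\begin{fact}\label{next}
If $e\in F\setminus T$ shares its head with $t\in T$ and its tail with $t'\in T$, then $t'$ is the successor of $t$.
\end{fact}

\noindent{\bf Step 1: labeling $T_r$.}
Each arc $t\in T_r$ gets one of three labels. A {\bf dropped} arc has cost $g(t)$, a {\bf paid} arc has cost $g(\bar t)$, and a {\bf linked} arc has cost $0$.

An arc $t\in T_r$ with $g(t)>2g(\bar t)$ is labeled paid. The other arcs of $T_r$ are called {\bf hard}. Consider a chain with $r\ge1$ hard arcs, and list them in the order of the chain. We regard this order as cyclic even if the chain is a path.
\begin{itemize}
\item If $r=1$, the hard arc is linked.
\item If $r\ge2$, divide the list into blocks of consecutive arcs. All blocks have size $2$, except for one block of size $3$ when $r$ is odd. Rotate this division by a uniformly random offset.

In each block the first arc is linked and the last arc is dropped. The middle arc $t$ of a block of size $3$ is dropped if $g(t)\le g(\bar t)$ and paid otherwise, so its cost is $m(t)$.
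\end{itemize}

\begin{lemma}\label{cost}
The expected cost of every $t\in T_r$ is at most $\frac13\bigl(g(t)+m(t)\bigr)$.
\end{lemma}

\begin{proof}
If $g(t)>2g(\bar t)$, then the cost is $g(\bar t)=m(t)\le\frac13(g(t)+m(t))$.

Let $t$ be hard. Then $g(t)\le2m(t)$, that is, $\frac12g(t)\le\frac13(g(t)+m(t))$. For $r=1$ the cost is $0$. For $r\ge 2$, condition on the size of the block containing $t$. The position of $t$ in that block is uniform. So the conditional expected cost is $\frac12g(t)$ for size $2$, and $\frac13(g(t)+m(t))$ for size $3$.
\end{proof}

\noindent{\bf Step 2: segments.}
Apply Fact~\ref{cut} to every chain, and let $Z$ be the set of removed arcs. Let $T'$ consist of the arcs of $T\setminus F$ that are neither dropped nor in $Z$. The connected components of the successor relation on $T'$ are called {\bf segments}. Each has at most $L$ arcs.

A segment contains at most one linked arc. Indeed, walking along a chain from a linked arc $t$ to another linked arc, we pass the last arc of the block of $t$, which is dropped.

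Let $e\in F\setminus T$. By Fact~\ref{next}, all arcs of $T'$ that share a head or a tail with $e$ lie in one segment. If there is any such arc, we denote this segment by $\sigma(e)$.

\medskip\noindent{\bf Step 3: parts.}
Suppose that a segment $S$ contains a linked arc $t$, and that $\sigma(\bar t)$ exists and differs from $S$. Then we draw a {\bf pointer} from $S$ to $\sigma(\bar t)$.

At most one pointer leaves each segment. At most $2L$ pointers enter a segment, because they come from distinct arcs $\bar t\in F$, each sharing a head or a tail with one of its at most $L$ arcs.

\begin{lemma}\label{trees}
There is a random set of pointers, containing each pointer with probability at most $2/L$, after whose removal every weakly connected component has at most $(L+1)(2L)^L$ segments.
\end{lemma}

\begin{proof}
As out-degrees are at most one, each component consists of a core and of trees directed towards it. The core is either a single segment with no leaving pointer or a directed cycle. The depth of a segment is its distance to the core.

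Choose $j\in\{1,\dots,L\}$ uniformly, and remove the pointer leaving every segment whose depth is positive and congruent to $j$ modulo $L$. To the pointers of each core cycle apply Fact~\ref{cut}.

Each remaining component consists of at most $L+1$ top segments, namely a run of the core or one segment of positive depth. To each of them a tree of height at most $L-1$ is attached. Such a tree has at most $\sum_{i<L}(2L)^i\le(2L)^L$ segments, its top included.
\end{proof}

The parts of $T'$ are the unions of the segments in the components given by Lemma~\ref{trees}. Each has at most $L(L+1)(2L)^L=k$ arcs, so Fact~\ref{parts} applies.

Let $e\in F\setminus T$. Every arc of $T'$ blocked by $e$, except possibly $\bar e$, lies in $\sigma(e)$. Hence $\mu(e)\le2$. Moreover, $\mu(e)=2$ only if $\sigma(e)$ exists and $\bar e$ is an arc of $T'$ lying in another part. In that case $\bar e$ belongs to $T_r$ and is not dropped. So either it is paid, or it is linked and its pointer has been removed.

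Let $D$ be the set of dropped arcs, $P$ the set of paid arcs, and $Y$ the set of linked arcs whose pointer has been removed. Fact~\ref{parts} gives
\[
g(T\setminus F)-g(D)-g(Z)\ \le\ g(F\setminus T)+\sum_{t\in P}g(\bar t)+\sum_{t\in Y}g(\bar t)+n\eta .
\]
We take expectations of three quantities.
\begin{itemize}
\item $g(D)+\sum_{t\in P}g(\bar t)$ is the total cost. By Lemma~\ref{cost} its expectation is at most $\frac13\sum_{t\in T_r}(g(t)+m(t))$.
\item The expectation of $g(Z)$ is at most $\frac2Lg(T)$.
\item By Lemma~\ref{trees}, the expectation of $\sum_{t\in Y}g(\bar t)$ is at most $\frac2Lg(F)$.
\end{itemize}
Adding $g(F\cap T)$ to both sides proves Lemma~\ref{second}. \hfill$\Box$

\section*{Appendix}

{\bf Proof of Fact~\ref{cut}.}
Number the $r$ items in order and regard the order as cyclic. If $r\le L$, remove nothing. Otherwise mark the positions divisible by $L$ and the position $r$, rotate the marks by a uniformly random offset, and remove the marked items. Every remaining run has fewer than $L$ items. An item is removed with probability $\lceil r/L\rceil/r\le\frac1L+\frac1r\le\frac2L$. \hfill$\Box$

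\medskip\noindent{\bf Proof of Lemma~\ref{weights}.}
Each pair $\{e,\bar e\}$ is treated separately. Consider the map of $\mathbb R^2_{\ge0}$ into itself given by
\[
g_e\ \longmapsto\ \max\left\{0,\ \frac{5w_e-x_{\bar e}\bigl(g_{\bar e}+\min\{g_e,g_{\bar e}\}\bigr)}{5-x_e-x_{\bar e}}\right\}
\]
and by the symmetric formula for $g_{\bar e}$. The denominator is at least $4$ and $x_{\bar e}\le1$. So the map is a contraction with factor $\frac12$ in the maximum norm, and it has a unique fixed point. This point satisfies (\ref{eqg}), with equality if $g_e>0$, and also $0\le g_e\le\frac54w_e$.

To compute it, try the eight choices of which argument attains the minimum and which arguments attain the two maxima. Each choice gives a linear system in two unknowns with matrix $I-K$, where $\|K\|_\infty\le\frac12$. The system therefore has a unique solution. One of the eight solutions is the fixed point, and we recognize it by substitution. \hfill$\Box$

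\medskip\noindent{\bf Proof of Lemma~\ref{regret}.}
Since $Q$ is convex and contains $T$, the projection does not increase the distance to $T$. The rounding moves each of fewer than $n^2$ coordinates by at most $1/q$ within $[0,1]$. So it increases the squared distance to $T$ by at most $2n^2/q$. As $\|h^i\|^2\le49n^2$,
\[
\|x^{i+1}-T\|^2\le\|x^i-T\|^2+2\theta\,h^i\cdot(x^i-T)+49\,\theta^2n^2+\frac{2n^2}q .
\]
Sum over $i$ and use $\|x^1-T\|^2=|T|\le n$. This gives
\[
\frac1N\sum_{i=1}^Nh^i\cdot(x^i-T)\ \ge\ -\frac n{2\theta N}-\frac{49\,\theta n^2}2-\frac{n^2}{\theta q}\ =\ -\frac1{2L}-\frac1{2L}-\frac1L\ =\ -\frac2L .
\]
\hfill$\Box$

\end{document}
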